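\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\gkdim}{GKdim}
\DeclareMathOperator{\lw}{LW}
\DeclareMathOperator{\ext}{\underline{Ext}}
\DeclareMathOperator{\tor}{\underline{Tor}}
\newcommand{\C}{\mathfrak{C}}

\begin{document}

\title{A determinant for Artin-Schelter regularity of algebras with Lyndon obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a necessary and sufficient condition for a graded algebra whose obstructions are Lyndon words to be Artin-Schelter regular. For algebras of polynomial growth generated in degree one, it is the non-vanishing of one determinant. We also show that the Fibonacci bound on the Gorenstein parameter is not attained by algebras with two generators and global dimension at least six.
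\end{abstract}

\maketitle

\section*{Introduction}

The obstructions of a graded algebra are the minimal leading words of its relations. When all of them are Lyndon words, the set $U$ of irreducible Lyndon words gives a basis of Poincar\'e-Birkhoff-Witt type. If $U$ is finite, then the global dimension and the Gelfand-Kirillov dimension are both $\#(U)$ \cite{GF,ZL2,GI}. So $U$ decides two of the three axioms of Artin and Schelter \cite{AS}. The third, the Gorenstein condition, depends on the coefficients of the relations.

Zhou and Lu \cite[Theorems 3.8 and 3.15]{ZL2} proved regularity when the relations are $q$-brackets of Lyndon words, or suitable primitive elements of a braided bialgebra. Gateva-Ivanova \cite{GI} asked which sets $U$ occur for regular algebras, and gave conditions under which $U$ occurs for an enveloping algebra. Shen, Zhou and Lu \cite{SZL} showed that regularity lifts from an associated multigraded algebra. These are all sufficient conditions. The known characterization, valid for every connected graded algebra of finite growth, requires the whole Yoneda algebra to be Frobenius \cite[Corollary D]{LPWZ}.

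We characterize the regular algebras with Lyndon obstructions, with no assumption on the form of the relations. The words of $U$, taken in increasing order, behave like a regular sequence on one side. This attaches to each $u\in U$ an element $u^\vee$ of the same degree, and the algebra is regular if and only if these elements generate it (Theorem \ref{main}). If the letters $x_1,\dots,x_n$ have degree one, the criterion reads
$$
A\ \text{is Artin-Schelter regular}\iff \det(x_1^\vee,\dots,x_n^\vee)\neq0 .
$$
It is also equivalent to ask only that $\ext^{d}_A(k,A)$ be finite dimensional for $d=\#(U)$. It follows that the regular algebras are the points where one polynomial in the coefficients does not vanish (Corollary \ref{family}). It also follows that regularity descends to weight degenerations that keep the leading words (Corollary \ref{descent}).

Fl{\o}ystad and Vatne \cite{FV} asked how large the Gorenstein parameter $l$ can be in global dimension $d$. For two generators of degree one and Lyndon obstructions, the known bound is $l\le F_{d+2}-1$, where $F_i$ is the $i$-th Fibonacci number (\cite[Corollary 2.13]{ZL2}; see also \cite[Proposition A.10]{Zh}). It is attained for $d\le5$. Gateva-Ivanova and Fl{\o}ystad \cite[Proposition 8.1]{GF} excluded bigraded algebras with the extremal obstructions for $d=6$. The bigraded case for $d\geq7$ and the singly graded case for $d\ge6$ were posed as questions in \cite[Remark 3.14]{ZL2}. We answer both in the negative and obtain $l\le F_{d+2}-F_{d-3}$ (Corollary \ref{bound}). In the other direction, we construct in each odd characteristic a regular algebra whose parameter exceeds the maximum $1+\binom d2$ for enveloping algebras. The dimensions of these algebras are unbounded (Theorem \ref{charp}).

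Section 1 collects the facts on Gr\"obner bases and Lyndon words that we need. Section 2 contains the criterion and its consequences. Section 3 treats the Gorenstein parameter.

The base field $k$ is arbitrary unless stated otherwise. The results quoted from \cite{ZL2} in our proofs are combinatorial and do not depend on the characteristic.

\section{Preliminaries}

\subsection{Noncommutative Gr\"obner bases}
We follow the conventions of \cite{ZL2}. Let $X=\{x_1<\dots<x_n\}$ be an alphabet whose letters have positive degrees. For words $u,v$ we write $u<v$ if $v$ is a proper prefix of $u$, or if $u$ has the smaller letter at the first place where they differ. This total order is preserved by left multiplication. On words of equal degree it is also preserved by right multiplication. The \emph{leading word} $\lw(f)$ of a homogeneous polynomial $f\neq0$ is its largest word. The \emph{obstructions} of $k\langle X\rangle/\mathfrak a$ are the leading words of the homogeneous ideal $\mathfrak a$ that have no other such word as a factor.

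Let $G$ be a set of monic homogeneous polynomials over a commutative ring $R$. A word is \emph{irreducible} if it has no factor in $\lw(G)$. In $R\langle X\rangle/(G)$, every word $w$ is a linear combination of irreducible words $w'\le w$ of the same degree. By the diamond lemma \cite[Theorem 1.2]{Be}, the irreducible words form an $R$-basis if and only if all compositions of elements of $G$ reduce to zero. In that case $G$ is a \emph{Gr\"obner set}.

A \emph{weight} is a map $\omega:X\to\mathbb Z$, extended additively to words. We call it \emph{compatible} with $G$ if no word occurring in any $g\in G$ has larger weight than $\lw(g)$. For a polynomial $f\ne0$, let $f^\circ$ be its component of largest weight. The next lemma is the usual Rees construction.

\begin{lemma}\label{rees}
Let $G\subseteq k\langle X\rangle$ be a Gr\"obner set and $\omega$ a compatible weight. Put $B=k\langle X\rangle/(G)$ and $B^\circ=k\langle X\rangle/(G^\circ)$, where $G^\circ=\{g^\circ\mid g\in G\}$.
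\begin{enumerate}
\item $G^\circ$ is a Gr\"obner set with the same leading words as $G$.
\item If $f,f'$ are nonzero combinations of irreducible words and $ff'=0$ in $B$, then $f^\circ f'^\circ=0$ in $B^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give a central variable $t$ weight $1$ and degree $0$. Make each $g\in G$ homogeneous for the weight by multiplying its terms of lower weight by powers of $t$. Let $B_t$ be the $k[t]$-algebra with these relations. After inverting $t$, a rescaling of the letters identifies $B_t$ with $B[t^{\pm1}]$. So the irreducible words, which span $B_t$, are a $k[t]$-basis of it. Setting $t=0$ gives (1).

For (2), homogenize $f$ and $f'$ in the same way. The coordinates of their product in this basis are scalar multiples of powers of $t$, and they vanish at $t=1$. Hence they vanish at $t=0$.
\end{proof}

\subsection{Lyndon words}
A non-empty word is a \emph{Lyndon word} if it is greater than each of its non-empty proper suffixes. A Lyndon word that is not a letter is a product $uv$ of Lyndon words $u>v$, and every such product is Lyndon \cite[Chapter 5]{Lo}.

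A set $U\supseteq X$ of Lyndon words is \emph{closed} if it contains all Lyndon factors of its members. Let $\Phi(U)$ be the set of Lyndon words outside $U$ all of whose proper Lyndon factors lie in $U$. Then
\begin{equation}\label{phi}
\Phi(U)\subseteq\{uv\mid u>v\in U\}
\end{equation}
by \cite[Proposition 2.4]{ZL2}. The words with no factor in $\Phi(U)$ are the \emph{monotonic words} $v_1\cdots v_s$, where $s\geq0$ and $v_1\le\dots\le v_s\in U$, and this factorization is unique \cite[Proposition 1.6 and Theorem 2.11]{ZL2}.

We write $\C(U)$ for the class of graded algebras $k\langle X\rangle/\mathfrak a$ whose set of obstructions is $\Phi(U)$. The monotonic words are a basis of each algebra in $\C(U)$. An algebra whose obstructions are Lyndon words, none of them a letter, lies in $\C(U)$ for a unique $U$. It has finite Gelfand-Kirillov dimension if and only if $U$ is finite.

\begin{lemma}\label{product}
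If $u,v_1,\dots,v_s$ are Lyndon words and $v_i>u$ for all $i$, then $v_1\cdots v_s>u$.
\end{lemma}

\begin{proof}
The empty word is the largest word, which settles $s=0$. Let $s\geq1$. If $v_1$ is not a prefix of $u$, the claim is clear. Otherwise $u=v_1u'$ with $u'$ a non-empty proper suffix of $u$. By induction $v_2\cdots v_s>u>u'$, and we multiply on the left by $v_1$.
\end{proof}

\subsection{Artin-Schelter regular algebras}
Let $A=k\oplus A_+$ be a connected graded algebra, with Hilbert series $H_A$. It is \emph{Artin-Schelter regular} (AS-regular) if $\gldim A=d<\infty$, $\gkdim A<\infty$, $\ext^i_A(k_A,A)=0$ for $i\ne d$, and $\ext^d_A(k_A,A)\cong k(l)$ for some $l$. The integer $l$ is its \emph{Gorenstein parameter}. Recall that $\gldim A$ is the projective dimension of $k_A$.

\section{Regularity of graded algebras}

In this section we resolve $k_A$ by iterated mapping cones and read off the Gorenstein condition from the last differential. The argument uses one property of Lyndon words, which we isolate first.

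\begin{definition}
Let $u_1,\dots,u_d$ be homogeneous elements of positive degrees $d_1,\dots,d_d$ in a connected graded algebra $A$. Put
$$I_i=u_1A+\dots+u_iA,\qquad M_i=A/I_i\qquad(0\le i\le d).$$
We call $u_1,\dots,u_d$ an \emph{idealizing sequence} if $I_d=A_+$ and, for $1\le i\le d$,
\begin{enumerate}
\item $u_iI_{i-1}\subseteq I_{i-1}$;
\item the endomorphism $\lambda_i$ of $M_{i-1}$ given by left multiplication by $u_i$ is injective.
\end{enumerate}
\end{definition}

\begin{proposition}\label{lyndon}
Let $U=\{u_1<\dots<u_d\}$ be a closed set and $A\in\C(U)$. Then $u_1,\dots,u_d$ is an idealizing sequence of $A$.
\end{proposition}

\begin{proof}
Let $I_i'$ be the span of the monotonic words whose first factor is one of $u_1,\dots,u_i$. A word is at most each of its prefixes. Together with Lemma \ref{product}, this shows that a monotonic word lies in $I_i'$ if and only if it is $\le u_i$. The set of all words $\le u_i$ is stable under right multiplication and under passing to smaller words. So its span maps onto $I_i'$, and $I_i'$ is a right ideal. Therefore $I_i'=I_i$. In particular $I_d=A_+$, and the monotonic words in $u_i,\dots,u_d$ form a basis of $M_{i-1}$.

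Let $j<i$. In $A$, the word $u_iu_j$ is a combination of monotonic words $w\le u_iu_j$. Since $w<u_i$, the first factor of $w$ is at most $u_i$. Suppose it equals $u_i$. Then $w=u_iw'$ with $w'\le u_j$, while all factors of $w'$ are $\geq u_i>u_j$. This contradicts Lemma \ref{product}. Hence $u_iu_j\in I_{i-1}$, which gives (1). Finally, $\lambda_i$ maps the above basis of $M_{i-1}$ injectively into itself, which gives (2).
\end{proof}

We now fix an algebra $A$ with an idealizing sequence. Write $l=d_1+\dots+d_d$ and $[i]=\{1,\dots,i\}$. There are exact sequences of right modules
\begin{equation}\label{ses}
0\to M_{i-1}(-d_i)\xrightarrow{\lambda_i}M_{i-1}\to M_i\to0 ,
\end{equation}
with $M_0=A$ and $M_d=k$. Hence $H_A=\prod_i(1-t^{d_i})^{-1}$ and $\gkdim A=d$.

\begin{lemma}\label{cone}
Each $M_i$ has a graded free resolution $(P^i,\partial)$ with basis $\{e_S\}_{S\subseteq[i]}$, where $e_S$ has homological degree $\#(S)$ and degree $\sum_{j\in S}d_j$. These can be chosen so that
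\begin{equation}\label{top}
\partial e_{[i]}=\sum_{j=1}^i(-1)^{j-1}e_{[i]\setminus\{j\}}\,u_j^\vee\qquad(1\le i\le d)
\end{equation}
for some elements $u_j^\vee\in A_{d_j}$ with $u_1^\vee=u_1$. In particular $\gldim A=d$ and $\dim\tor^A_r(k,k)\le\binom dr$.
\end{lemma}

\begin{proof}
Put $P^0=e_\emptyset A$. Given $P^{i-1}$, lift $\lambda_i$ to a chain map $\varphi_i:P^{i-1}(-d_i)\to P^{i-1}$. The top term of $P^{i-1}$ has rank one, so
\begin{equation}\label{dual}
\varphi_i(e_{[i-1]})=e_{[i-1]}\,u_i^\vee
\end{equation}
for some $u_i^\vee\in A_{d_i}$. For $i=1$ this gives $u_1^\vee=u_1$.

Let $P^i$ be the mapping cone of $\varphi_i$. Explicitly, for $f=\sum_{S\subseteq[i-1]} e_Sa_S$ of homological degree $r$, put $f\wedge e_i=\sum e_{S\cup\{i\}}a_S$ and
$$\partial(f\wedge e_i)=(\partial f)\wedge e_i+(-1)^r\varphi_i(f).$$
By \eqref{ses}, $P^i$ resolves $M_i$, and \eqref{top} follows by induction. The entries of $\partial e_{[d]}$ lie in $A_+$, so $\tor_d^A(k,k)\ne0$.
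\end{proof}

\begin{definition}
We call $u_1^\vee,\dots,u_d^\vee$ a \emph{dual sequence}, and put
$$J_i=Au_1^\vee+\dots+Au_i^\vee,\qquad N_i=A/J_i .$$
The $u_i$ of degree one form a basis of $A_1$. Let $\Delta(A)$ be the determinant of the matrix expressing the corresponding $u_i^\vee$ in this basis. If $A\in\C(U)$ and all letters have degree one, then $\Delta(A)=\det(c_{ij})$, where $x_i^\vee=\sum_jc_{ij}x_j$.
\end{definition}

\begin{lemma}\label{ext}
\begin{enumerate}
\item $\ext^i_A(M_i,A)\cong N_i(d_1+\dots+d_i)$ as left modules.
\item $J_{i-1}u_i^\vee\subseteq J_{i-1}$, and the map induced by $\lambda_i$ on $\ext^{i-1}_A(M_{i-1},A)$ is the endomorphism $\rho_i$ of $N_{i-1}$ given by right multiplication by $u_i^\vee$.
\item The left ideals $J_i$, the classes $u_i^\vee+J_{i-1}$ and the scalar $\Delta(A)$ do not depend on the choice of the lifts $\varphi_i$.
\end{enumerate}
\end{lemma}

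\begin{proof}
Identify a homomorphism $e_{[i]}A\to A$ with its value at $e_{[i]}$. Then (1) follows from \eqref{top}, and (2) from \eqref{dual}.

By (1), the module $\ext^i_A(M_i,A)$ has a homogeneous generator $\varepsilon_i$ that is unique up to a scalar, and $J_i$ is its annihilator. By (2), $\lambda_i^*\varepsilon_{i-1}=u_i^\vee\varepsilon_{i-1}$, which determines $u_i^\vee$ modulo $J_{i-1}$. In degree one, $J_{i-1}$ is spanned by the $u_j^\vee$ with $j<i$ and $d_j=1$. So other choices alter the matrix by unitriangular row operations.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $U=\{u_1<\dots<u_d\}$ be a closed set of Lyndon words and $A\in\C(U)$. More generally, let $A$ be any connected graded algebra with an idealizing sequence $u_1,\dots,u_d$. The following statements are equivalent:
\begin{enumerate}
\item $A$ is AS-regular.
\item $\ext^d_A(k_A,A)$ is one dimensional.
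\item $u_1^\vee,\dots,u_d^\vee$ generate the algebra $A$.
\item The monomials $(u_d^\vee)^{a_d}\cdots(u_1^\vee)^{a_1}$ with $a_i\geq0$ form a basis of $A$.
\end{enumerate}
If $A$ is generated in degree one, they are also equivalent to each of the following:
\begin{enumerate}
\item[(5)] $\Delta(A)\ne0$.
\item[(6)] $\ext^d_A(k_A,A)$ is finite dimensional.
\end{enumerate}
When these statements hold, $A$ has global dimension $d$ and Gorenstein parameter $l=\sum_i\deg(u_i)$, and $fu_1\neq0$ for every nonzero $f\in A$.
\end{theorem}

\begin{proof}
We have $\gldim A=\gkdim A=d$ and $\ext^d_A(k_A,A)\cong N_d(l)$. Thus $(1)\Rightarrow(2)$, and (2) means that $J_d=A_+$. Homogeneous elements of $A_+$ generate $A_+$ as a left ideal if and only if they generate the algebra $A$. So $(2)\Leftrightarrow(3)$. Clearly $(4)\Rightarrow(3)$.

Let $L_i\subseteq N_{i-1}$ be the kernel of $\rho_i$. The cokernel of $\rho_i$ is $N_i$, so
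\begin{equation}\label{hilb}
H_{N_i}=(1-t^{d_i})H_{N_{i-1}}+t^{d_i}H_{L_i}.
\end{equation}
Divide by $p_i=\prod_{j\le i}(1-t^{d_j})$ and sum over $i$. Since $H_{N_0}=H_A=1/p_d$, we obtain
$$
\frac{H_{N_d}-1}{p_d}=\sum_{i=1}^d\frac{t^{d_i}H_{L_i}}{p_i}.
$$
Every summand on the right has non-negative coefficients.

Assume (2). Then the left side vanishes, so every $\rho_i$ is injective. Lifting a homogeneous basis of $N_i$ to $N_{i-1}$ and multiplying it on the right by all powers of $u_i^\vee$ then gives a basis of $N_{i-1}$. Descending induction on $i$ proves (4).

Next we show that $\ext^r_A(M_i,A)=0$ for $r\ne i$. This is clear for $i=0$. If it holds for $i-1$, the long exact sequence of \eqref{ses} shows that $\ext^r_A(M_i,A)$ vanishes for $r\ne i-1,i$, and that it is a shift of $L_i=0$ for $r=i-1$. The case $i=d$ gives (1), with Gorenstein parameter $l$. The injectivity of $\rho_1$ is the last assertion of the theorem.

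Now let $A$ be generated in degree one. Then (3) holds if and only if the $u_i^\vee$ of degree one span $A_1$, which is (5). Clearly $(2)\Rightarrow(6)$. Suppose that $\Delta(A)=0$. Then some $u_s^\vee$ of degree one lies in the span of the preceding ones, so $N_s=N_{s-1}$. For $i\ne s$, \eqref{hilb} gives $H_{N_{i-1}}\le H_{N_i}/(1-t^{d_i})$ coefficientwise. Therefore
$$
\prod_{i}(1-t^{d_i})^{-1}=H_A\le H_{N_d}\prod_{i\ne s}(1-t^{d_i})^{-1}.
$$
Comparing the orders of the poles at $t=1$, we see that $H_{N_d}$ is not a polynomial. Hence $(6)\Rightarrow(5)$.
\end{proof}

\begin{remark}
The Hilbert series and the global dimension of algebras in $\C(U)$ are known from \cite{GF,ZL2,GI}, where the global dimension is computed with Anick chains. Iterated mapping cones are a standard tool \cite{HT}. The chain $I_1\subset\dots\subset I_d$ is an analogue of the Gr\"obner flags of \cite{CRV} and the Koszul filtrations of \cite{Pi}. The use of \eqref{hilb} adapts Stanley's Hilbert series test for regular sequences \cite{St}. To our knowledge Theorem \ref{main} is new even for $U=X$, that is, for quadratic algebras whose leading words are the $x_jx_i$ with $j>i$.

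Under their hypotheses, Zhou and Lu also obtain the noetherian, Auslander and Cohen-Macaulay properties. We do not prove these for all regular algebras in $\C(U)$.
\end{remark}

In the next two corollaries, $U$ is finite and all letters have degree one. The reduced Gr\"obner basis of an algebra in $\C(U)$ consists of polynomials
$$g_v=v-\sum_w c_{v,w}\,w\qquad(v\in\Phi(U)),$$
where $w$ runs over the monotonic words $w<v$ of degree $\deg(v)$. Treat the $c_{v,w}$ as indeterminates and fix a complete reduction of each composition. Let $R_U$ be the quotient of $\mathbb Z[c_{v,w}]$ by the coefficients of the remainders. Ring homomorphisms $R_U\to k$ then correspond to the algebras in $\C(U)$; such parameter spaces are studied in \cite{GHS}.

\begin{corollary}\label{family}
There is a polynomial $\Delta_U\in\mathbb Z[c_{v,w}]$ such that, over every field, an algebra in $\C(U)$ is AS-regular if and only if $\Delta_U$ does not vanish at its coefficients. If $k$ is algebraically closed, then $\C(U)$ contains an AS-regular algebra if and only if $\Delta_U$ is not nilpotent in $k\otimes R_U$.
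\end{corollary}

\begin{proof}
The monotonic words are a basis of $R_U\langle X\rangle/(g_v)$. The proof of Proposition \ref{lyndon} and the construction in Lemma \ref{cone} work over any commutative ring. The resulting complexes $P^i\to M_i\to0$ are bounded, exact and free over $R_U$, so they remain exact after any base change. Hence the dual sequence over $R_U$ specializes to a dual sequence of each $A\in\C(U)$. Let $\Delta_U$ be a lift of the determinant computed over $R_U$. Now apply Theorem \ref{main} and the Nullstellensatz.
\end{proof}

\begin{corollary}\label{descent}
Let $A\in\C(U)$, and let $\omega$ be a weight compatible with its reduced Gr\"obner basis. Then $A^\circ\in\C(U)$ and $\Delta(A^\circ)=\Delta(A)$. In particular, $A$ is AS-regular if and only if $A^\circ$ is.
\end{corollary}

\begin{proof}
The first claim is Lemma \ref{rees}(1). Construct a dual sequence for the $k[t]$-algebra $A_t$ from the proof of that lemma, choosing lifts that are homogeneous for the weight. Then $x_i^\vee=\sum_jc_{ij}(t)x_j$, where $c_{ij}(t)$ is homogeneous of weight $\omega(x_i)-\omega(x_j)$. So $\det(c_{ij}(t))$ has weight zero and is a constant. As in the previous proof, its values at $t=1$ and $t=0$ are $\Delta(A)$ and $\Delta(A^\circ)$.
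\end{proof}

The passage from $A^\circ$ to $A$ is of the kind proved in \cite{SZL}. The new implication is the one from $A$ to $A^\circ$.

\begin{example}
Let $U=\{x<yx<y\}$, and let $A\in\C(U)$ have relations
$$yx^2=\gamma x^2y,\qquad y^2x=\gamma'xy^2,\qquad\text{where }\gamma'=\pm\gamma .$$
Then $u_2^\vee=\gamma xy$ and $\partial e_{[2]}=e_{\{2\}}x-e_{\{1\}}\gamma xy$. We may take $\varphi_3(e_{\{1\}})=e_{\{2\}}$ and $\varphi_3(e_{\{2\}})=e_{\{1\}}\gamma'y^2$. Then $\varphi_3(\partial e_{[2]})=\partial e_{[2]}\cdot(-\gamma y)$, so $y^\vee=-\gamma y$ and $\Delta(A)=-\gamma$.

For $\gamma'=-\gamma\ne\gamma$ this is the regular algebra of type $S_2$ in \cite{AS}. Both theorems of \cite{ZL2} quoted in the introduction rest on \cite[Lemma 3.6]{ZL2}. Here the hypothesis of that lemma would force the $q$-brackets of $yx^2$ and $y^2x$ to vanish in $A$, which gives $\gamma=q_{21}^2=\gamma'$. So those sufficient conditions are not necessary.
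\end{example}

\begin{example}
Let $U=X=\{x_1,x_2,x_3,x_4\}$, and let $A\in\C(U)$ have relations
$$
x_2x_1=x_4x_2=x_1x_3,\quad x_3x_1=x_4x_3=x_2x_4,\quad x_3x_2=x_2x_3,\quad x_4x_1=x_1x_4 .
$$
This is the domain $R(1)$ of Rogalski and Sierra \cite{RS}, with the first two generators interchanged. We have $\partial e_{[2]}=e_{\{2\}}x_1-e_{\{1\}}x_3$, and we may take $\varphi_3(e_{\{1\}})=e_{\{2\}}x_4$ and $\varphi_3(e_{\{2\}})=e_{\{2\}}x_3$. Then $\varphi_3(\partial e_{[2]})=e_{\{2\}}(x_3x_1-x_4x_3)=0$, so $x_3^\vee=0$ and $\Delta(A)=0$. Thus a domain in $\C(U)$ need not be regular.
\end{example}

\section{Gorenstein parameters of algebras with two generators}

In this section $X=\{x<y\}$ and both letters have degree one. For a finite closed set $U$, let $m_1\le\dots\le m_d$ be the degrees of its words. A word of $U$ that is not a letter is a product of two distinct shorter words of $U$. Hence $m_1=m_2=1$ and $m_i\le m_{i-1}+m_{i-2}$. This gives $m_i\le F_i$, where $F_0=0$ and $F_1=1$, and is the source of the Fibonacci bound. We show that regularity forbids equality at the sixth step.

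\begin{theorem}\label{six}
Let $U$ be a finite closed set with $\#(U)\ge6$. If $\C(U)$ contains an AS-regular algebra or a domain, then $m_6\le7$.
\end{theorem}

\begin{proof}
Let $A$ be such an algebra. Right multiplication by $x=u_1$ is injective on $A$; in the regular case this is part of Theorem \ref{main}.

Suppose that $m_6=8$. Then $(m_1,\dots,m_6)=(1,1,2,3,5,8)$. The word of degree $3$ in $U$ is $y^2x$ or $yx^2$, and it determines the words of degrees $5$ and $8$. By \eqref{phi}, there are two cases:
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
Case & Words of $U$ of degrees $2,3,5,8$ & Obstructions of degree $\le8$\\ \hline
I & $yx,\ \ y^2x,\ \ y^2xyx,\ \ y^2xy^2xyx$ & $yx^2,\ \ y^3x,\ \ w=y^2xyxyx$\\ \hline
II & $yx,\ \ yx^2,\ \ yxyx^2,\ \ yxyx^2yx^2$ & $y^2x,\ \ yx^3,\ \ w=yxyxyx^2$\\ \hline
\end{tabular}
\end{center}
Let $g_3,g_4,g_7$ be the elements of degrees $3,4,7$ in the reduced Gr\"obner basis of $A$, and put $B=k\langle x,y\rangle/(g_3,g_4)$. The only composition of $g_3$ and $g_4$ has degree $5$, and $A$ has no obstruction of that degree. So $\{g_3,g_4\}$ is a Gr\"obner set, and $B$ agrees with $A$ in degrees $\le6$. From now on, ``irreducible'' refers to $\{g_3,g_4\}$. Give $y$ weight $1$ and $x$ weight $0$.

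\emph{Step 1. This weight is compatible with $\{g_3,g_4\}$, and the relations of $B^\circ$ are}
$$
yx^2=\gamma x^2y,\quad y^3x=\kappa xy^3\quad\text{(Case I)},\qquad
y^2x=\kappa xy^2,\quad yx^3=\gamma x^3y\quad\text{(Case II)},
$$
\emph{with $\gamma\kappa\ne0$.}

In Case I, the relation $g_3$ reads $yx^2=x(\alpha y^2+\beta yx+\gamma xy+\delta x^2)$. Reducing $y^3x^2$ by $g_3$ gives $\alpha y^2xy^2$ plus smaller words. Reducing it by $g_4$ gives only words $\le y^2xyx$. Since $y^2xy^2$ is irreducible, $\alpha=0$. If $\gamma=0$, then $(yx-\beta xy-\delta x^2)x=0$ in $A$, which is impossible. So $\gamma\neq0$.

The word $y^4$ does not occur in $g_4$, so the weight is compatible. The relations of $B^\circ$ have the form
$$yx^2=\beta xyx+\gamma x^2y,\qquad y^3x=\lambda y^2xy+\mu yxy^2+\kappa xy^3 .$$
By Lemma \ref{rees}(1), the two reductions of $y^3x^2$ in $B^\circ$ agree:
\begin{multline*}
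\beta\, y^2xyx+\beta\gamma\, yxyxy+\beta\gamma^2xyxy^2+\gamma^3x^2y^3\\
=\lambda\, y^2xyx+\mu\, yxy^2x+\kappa\lambda\, xy^2xy+\kappa\mu\, xyxy^2+\kappa^2x^2y^3 .
\end{multline*}
All these words are irreducible. Hence $\beta=\lambda=\mu=0$ and $\kappa^2=\gamma^3\ne0$.

In Case II, the relations read $y^2x=\beta yxy+\alpha yx^2+xp$ and $yx^3=xq$, where $p$ and $q$ are combinations of irreducible words. Work modulo $xB$, which is spanned by the irreducible words beginning with $x$. Using $g_3$ first, $y^2x^3$ reduces to $\beta yxyx^2$. Using $g_4$ first, it reduces to $yx\cdot q$. The products of $yx$ with $y^3,yxy,yx^2,xy^2,xyx$ are distinct irreducible words, and its products with $x^2y$ and $x^3$ lie in $xB$. Hence $q=\beta yx^2+\gamma x^2y+\delta x^3$ for some $\gamma,\delta$. If $\gamma=0$, then $(yx^2-\beta xyx-\delta x^3)x=0$ in $A$, which is impossible. So $\gamma\ne0$.

The word $y^3$ does not occur in $g_3$, so the weight is compatible. The relations of $B^\circ$ have the form
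$$y^2x=\beta yxy+\kappa xy^2,\qquad yx^3=\beta xyx^2+\gamma x^3y .$$
The two reductions of $y^2x^3$ give, after cancelling $\beta yxyx^2$,
$$\beta\gamma\,xyx^2y+\gamma^2x^3y^2=\beta\kappa\,xyxyx+\beta\kappa^2x^2yxy+\kappa^3x^3y^2 .$$
Hence $\beta=0$ and $\kappa^3=\gamma^2\ne0$.

\emph{Step 2. No nonzero element of $B_1$ is a left or right zero divisor in $B$.}

Left multiplication by $x$ and right multiplication by $y$ take irreducible words to irreducible words, so they are injective on $B^\circ$. The algebra $B^\circ$ is bigraded. By Step 1, some power $x^s$ commutes with every bihomogeneous element $f$ up to a nonzero scalar. So $fx=0$ implies $x^sf=0$, and then $f=0$. In the same way $yf=0$ implies $f=0$. Thus neither $x$ nor $y$ is a zero divisor in $B^\circ$. For $0\ne\ell\in B_1$, the element $\ell^\circ$ is a nonzero multiple of $x$ or of $y$, and Lemma \ref{rees}(2) gives the claim.

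\emph{Step 3. The contradiction.}

Let $K$ be the kernel of $B\to A$, and let $r\in K_7$ be the image of $g_7$. It is nonzero, with leading word $w$. Since $A$ has no obstruction of degree $8$, the dimension of $K_8$ is the number of irreducible words of degree $8$ that contain $w$. In both cases $yw$ and $wx$ are reducible, so these words are $xw$ and $wy$. Thus $\dim K_8=2$.

By Step 2, the subspaces $B_1r$ and $rB_1$ of $K_8$ are two dimensional. So $B_1r=rB_1$, and therefore $B_2r=B_1rB_1=rB_2$. This space has dimension at most $\dim B_2=4$. However, it contains
$$x^2r,\qquad xry,\qquad ry^2,\qquad yxr,\qquad ryx,$$
whose leading words $x^2w$, $xwy$, $wy^2$, $yxw$, $wyx$ are irreducible and pairwise distinct in both cases. These five elements are linearly independent, a contradiction.
\end{proof}

\begin{corollary}\label{bound}
Let $A$ be an AS-regular algebra with two generators of degree one whose obstructions are Lyndon words. If $A$ has global dimension $d\ge6$ and Gorenstein parameter $l$, then
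$$l\le F_{d+2}-F_{d-3}<F_{d+2}-1 .$$
Moreover, for $r\ge6$ no AS-regular algebra with two generators of degree one has the set of obstructions $\Phi(U_r)$, where $U_r$ is the set of the first $r$ Fibonacci words of \cite[Example 2.3]{ZL2}.
\end{corollary}

\begin{proof}
We have $m_5\le F_5-F_0$, and $m_6\le F_6-F_1$ by Theorem \ref{six}. By induction, $m_i\le F_i-F_{i-5}$ for $i\ge5$. Hence
$$l=\sum_{i=1}^dm_i\le\sum_{i=1}^dF_i-\sum_{j=0}^{d-5}F_j=F_{d+2}-F_{d-3}.$$
The words of $U_r$ have degrees $F_1,\dots,F_r$, so $m_6=8$ when $r\ge6$.
\end{proof}

\begin{remark}
Corollary \ref{bound} answers both questions of \cite[Remark 3.14]{ZL2}, which concern the optimality of the bound for algebras generated in degree one. The bigraded case is included, by passing to the total degree. The case of $U_6$ with a bigrading is \cite[Proposition 8.1]{GF}. The relations of $B^\circ$ in Step 1 are, up to scalars, the first two relations of the five dimensional algebra of \cite{FV}; see also \cite{ZL1}. We do not know the optimal bound for $d\ge6$, and we have not treated more than two generators.
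\end{remark}

The enveloping algebra of a $d$-dimensional graded Lie algebra generated in degree one has $l\le1+\binom d2$ \cite{FV}. The only regular algebras above this value recorded in \cite[Remark 2.14]{ZL2} have $d=5$ and $l=12$. In positive characteristic these numbers begin an infinite series.

\begin{theorem}\label{charp}
Let $k$ have odd characteristic $p$. There is an AS-regular algebra over $k$ with two generators of degree one, whose obstructions are Lyndon words, such that
$$d=\frac{3p+1}2,\qquad l=\frac{5p^2+3}4=1+\binom d2+\frac{p^2-1}8 .$$
\end{theorem}

\begin{proof}
Let $S$ be the polynomial ring in variables $w_j$ of degree $j+2$, where $0\le j\le2p-2$ and $j$ is even or at least $p$. For $0\le i,j\le p-1$ put
$$
c_{ij}=\begin{cases}
\binom{2p-2-i-j}{p-1-i},& i+j\ge p-1,\\
(-1)^i,& i+j<p-1\text{ and }i+j\text{ even},\\
0,&\text{otherwise}.
\end{cases}
$$
Then $c_{ij}=c_{ji}$, and $c_{ij}\ne0$ in $k$ whenever $w_{i+j}$ is defined. Let $C$ be the Clifford algebra over $S$ with generators $\xi_0,\dots,\xi_{p-1}$, where $\deg\xi_i=i+1$, and relations
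$$\xi_i\xi_j+\xi_j\xi_i=c_{ij}w_{i+j}.$$
It is free over $S$ on the ordered square-free monomials in the $\xi_i$.

Put $D\xi_i=\xi_{i+1}$, with $\xi_p=0$. Put $Dw_j=w_{j+1}$ for $p-1\le j<2p-2$, and $Dw_j=0$ otherwise. We check that $D$ preserves the relations. For $i+j\ge p-1$ this is Pascal's rule. For $i+j=p-2$ it is the equality $c_{i+1,j}+c_{i,j+1}=\binom p{p-1-i}=0$. For smaller $i+j$, the coefficients $c_{i+1,j}$ and $c_{i,j+1}$ cancel or both vanish. So $D$ is a derivation of $C$ of degree one.

Let $A=C[y;D]$ and $x=\xi_0$. Consider the closed set
$$
U=\{y\}\cup\{X_i=y^ix\mid 0\le i\le p-1\}\cup\{Z_i=X_{i+1}X_i\mid \tfrac{p-1}2\le i\le p-2\},
$$
in which $X_i<Z_i<X_{i+1}<y$. Since $(1+t^{i+1})/(1-t^{2i+2})=1/(1-t^{i+1})$, we have $H_A=\prod_{u\in U}(1-t^{\deg(u)})^{-1}$.

Declare $x$ odd and $y$ even, and let $[-,-]$ be the supercommutator. In $k\langle x,y\rangle$ define
$$[y]=y,\qquad [X_0]=x,\qquad [X_{i+1}]=[y,[X_i]],\qquad [Z_i]=[[X_{i+1}],[X_i]].$$
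Each $[u]$ is monic with leading word $u$. In $A$ we have $[X_i]=\xi_i$, the variable $w_{2i}$ is a nonzero multiple of $[X_i]^2$, and $w_{2i+1}$ is a nonzero multiple of $[Z_i]$. In particular $x$ and $y$ generate $A$.

For $u>v$ in $U$, the element $[[u],[v]]$ of $A$ is zero, except possibly in the following cases:
\begin{itemize}
\item $(u,v)=(y,X_i)$ with $i<p-1$, where it is $[X_{i+1}]$;
\item $(u,v)=(y,Z_i)$, where it is a multiple of $[X_{i+1}]^2$;
\item $(u,v)=(X_i,X_j)$, where it is a multiple of $[X_h]^2$ if $i+j=2h$, and of $[Z_h]$ if $i+j=2h+1\geq p$.
\end{itemize}
In each case it is a multiple of $[s]^e$ with $s\in U$ and $u>s>v$. Comparing the initial powers of $y$ shows that $s^e<uv$, unless $uv=s\in U$. So every product $uv\notin U$ with $u>v$ in $U$ is the leading word of a relation of $A$. By \eqref{phi}, the monotonic words span $A$. By the formula for $H_A$ they are a basis, so $A\in\C(U)$.

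Write $U=\{u_1<\dots<u_d\}$, and let $A^{(i)}$ be the subalgebra generated by $[u_1],\dots,[u_i]$. The map $[[u_i],-]$ is a $\sigma$-derivation, where $\sigma$ is the identity or the parity automorphism. It preserves $A^{(i-1)}$ by the list above. By induction, the ordered monomials in $[u_1],\dots,[u_i]$ span $A^{(i)}$. They are independent, because their leading words are distinct monotonic words. So $A^{(i)}$ is a graded Ore extension of $A^{(i-1)}$ with bijective $\sigma$. Such extensions preserve AS-regularity \cite[Proposition 2]{AST}, so $A$ is AS-regular.

The degrees of the words in $U$ are
$$1;\qquad 1,2,\dots,p;\qquad p+2,\,p+4,\dots,2p-1 .$$
By Theorem \ref{main}, their number is $d$ and their sum is $l$.
\end{proof}

\begin{remark}
For $p=3$ the degrees are $1,1,2,3,5$, as for the algebra of \cite{FV}. For $p=5$ we get $d=8$ and $l=32$, against $29$ for enveloping algebras. For $p\geq5$ we do not know whether these Hilbert series occur for regular algebras generated in degree one in characteristic zero.
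\end{remark}

\end{document}
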